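\documentclass[amsmath,amssymb,amsfonts,a4paper,aps,prd]{revtex4}

\newcommand{\f}[2]{\frac{#1}{#2}}
\newcommand{\cA}{{\cal A}}
\newcommand{\cB}{{\cal B}}
\newcommand{\cE}{{\cal E}}
\newcommand{\cF}{{\cal F}}
\newcommand{\cG}{{\cal G}}
\newcommand{\cH}{{\cal H}}
\newcommand{\cS}{{\cal S}}
\def\be{\begin{equation}}
\def\ee{\end{equation}}

\begin{document}

\title{When matter can matter: the stability of
$f(R,T,R_{\mu\nu}T^{\mu\nu})$ gravity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We obtain necessary and sufficient stability conditions for gravity in which
the Ricci tensor is coupled to the matter energy-momentum tensor through an
arbitrary function $f(R,T,R_{\mu\nu}T^{\mu\nu})$. At weak coupling the
Dolgov-Kawasaki problem is solved for any diagonalizable energy-momentum
tensor, and the criterion in current use turns out to be neither necessary nor
sufficient. At arbitrary coupling, and for an irrotational fluid, a local
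Hamiltonian shows that the generic theory has only four degrees of freedom,
although it is nonlinear in $R_{\mu\nu}T^{\mu\nu}$. Its generic flat
cosmologies are free of ghosts and gradient instabilities if and only if five
algebraic inequalities hold. Couplings proportional to the curvature cannot
support a ghost-free de Sitter state of a fluid with constant positive
pressure. We give a nonlinear coupling that leads from matter domination to a
de Sitter attractor, with perturbations of positive energy at all times and
wavelengths.
\end{abstract}


\maketitle

Cosmological observations now test the gravitational interaction, as well as
the content of the Universe. The final Planck data are well described by the
$\Lambda$ Cold Dark Matter ($\Lambda$CDM) model \cite{Planck}, but in
combination with the DESI measurements they favor an evolving dark energy
\cite{DESI}. The neutron star merger GW170817 has confined the speed of
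gravitational waves to the range
$-3\times10^{-15}\le c_T-1\le7\times10^{-16}$ \cite{GW}. A geometric
explanation of the cosmic acceleration must therefore be judged by its
perturbations as much as by its expansion history.

The simplest such explanation is $f(R)$ gravity \cite{rev}, where the
Dolgov-Kawasaki (DK) instability excludes $f_{RR}<0$ \cite{DK}. Direct
couplings of the Ricci scalar to matter were introduced in \cite{NMC}, and
their ghost and gradient instabilities were studied in \cite{TK}. Haghani,
Harko, Lobo, Sepangi and Shahidi \cite{fRT}, and Odintsov and S\'aez-G\'omez
\cite{Od}, extended the coupling to the Ricci tensor through the action
\be\label{action}
S=\int d^4x\sqrt{-g}\left[\f12 f(R,T,Q)+L_m\right],\qquad
Q=R_{\mu\nu}T^{\mu\nu}.
\ee
Here $T_{\mu\nu}$ is the energy-momentum tensor derived from $L_m$ alone, $T$
is its trace, $8\pi G=1$, and the signature is $(-+++)$. In the essay
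\cite{essay} it was argued that this coupling may drive the acceleration. The
argument rests on an exponential solution, and on the stability condition
\be\label{old}
3f_{RR}-\left(\rho-T/2\right)f_{RQ}\ge0,
\ee
where $\rho$ is the energy density and indices on $f$ denote derivatives. We
quote the form given in \cite{fRT}. The essay omits the factor $3$, which
makes no difference to our counterexamples.

The status of this proposal has remained unsettled. It was noted in \cite{Od}
that Eq.~(\ref{old}) neglects the perturbation of $Q$, and the full problem
was left open there. The recent discussion \cite{HPS} still follows
\cite{fRT}. The closest work to ours is that of Ayuso, Beltr\'an Jim\'enez and
de la Cruz-Dombriz \cite{Ayuso}. They argued that an Ostrogradsky ghost is
generic, and unavoidable for vector matter. For scalar matter they found
healthy Horndeski-type theories that are linear in $Q$, and they identified a
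nonlinear dependence on $Q$ as an obstruction to stability. Lacombe, Mukohyama
and Seitz \cite{LMS} reached negative conclusions for couplings to the
Standard Model. Variational treatments of fluids are available for couplings
linear in the curvature \cite{BL}, and for couplings to the Ricci scalar
\cite{BJA}.

In the following we solve the problem left open in \cite{Od}. We then go beyond
weak coupling for an irrotational fluid. In that setting nonlinearity in $Q$ is
compatible with stability, and we determine when.

We begin with the regime in which Eq.~(\ref{old}) was proposed. Let
$f=R+\epsilon\Phi(R,T,Q)$, and let $L_m$ depend on the metric, on the matter
fields and on the first derivatives of the latter. Consider any family of
solutions whose fields and derivatives stay bounded near a given event as
$\epsilon\to0$. The DK instability develops on times and lengths of order
$\sqrt\epsilon$, so each derivative of a perturbation counts as
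$\epsilon^{-1/2}$. In the quadratic action only three groups of terms are of
the leading order $\epsilon^{-1}$. These are the two-derivative terms of the
Einstein-Hilbert action, those of the matter fields, and the four-derivative
metric terms of $\epsilon\Phi$. The terms that mix metric and matter
perturbations are $O(\epsilon^{-1/2})$, since they carry at most one derivative
if they come from $L_m$, and at most three if they come from $\epsilon\Phi$.
In the limit, which we call the DK limit, the matter perturbations therefore
decouple, and the metric is governed by the constant coefficient Lagrangian
\be\label{DK1}
4L=-\delta g\cdot G[\delta g]
+f_{ab}\left(S^a\cdot G[\delta g]\right)\left(S^b\cdot G[\delta g]\right),
\qquad S^1_{\mu\nu}=-g_{\mu\nu},\quad
S^2_{\mu\nu}=T_{\mu\nu}-\f12Tg_{\mu\nu}.
\ee
Here $G[\,\cdot\,]$ is the flat linearized Einstein operator, a dot denotes
contraction, and $f_{ab}$ is the Hessian of $f$ with respect to $(R,Q)$. We
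have used $\delta R=S^1\cdot G[\delta g]$ and $\delta Q=S^2\cdot G[\delta g]$,
which hold at this order.

The last term of Eq.~(\ref{DK1}) is equivalent to
$2\sigma_aS^a\cdot G[\delta g]-\sigma f^{-1}\sigma$, where the auxiliary field
$\sigma_a$ takes values in the range of $f_{ab}$, and $f^{-1}$ is the inverse
on that range. We put $s_{\mu\nu}=\sigma_aS^a_{\mu\nu}$ and
$\delta g=\gamma+s$. Since $G$ is self-adjoint,
\be
4L=-\gamma\cdot G[\gamma]+s\cdot G[s]-\sigma f^{-1}\sigma .
\ee
The first term describes the ordinary graviton. To evaluate the others, let
$T^\mu_{\ \nu}={\rm diag}(t_0,t_1,t_2,t_3)$, with $t_0=-\rho$, $t_i=p+\pi_i$
and $\sum_i\pi_i=0$. In terms of $\chi=\sigma_1-(\rho-p)\sigma_2/2$ and
$\psi=\sigma_2$, the eigenvalues of $s^\mu_{\ \nu}$ are
\be
s_0=-\chi-(\rho+p)\psi,\qquad s_i=-\chi+\pi_i\psi .
\ee
The identity $G^\mu_{\ \nu}[s]=\f12\delta^{\mu\alpha\beta}_{\nu\gamma\delta}
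\partial_\alpha\partial^\gamma s_\beta^{\ \delta}$ gives, after an integration
by parts,
\be\label{sGs}
s\cdot G[s]=-\sum_\alpha\ \sum_{\substack{\mu<\nu\\ \mu,\nu\ne\alpha}}
\partial_\alpha s_\mu\,\partial^\alpha s_\nu .
\ee
Hence all the additional modes of the theory are described by
\begin{align}\label{DK2}
4L_\sigma={}&3\dot\chi^2-\f12\Big(\sum_i\pi_i^2\Big)\dot\psi^2
-\sigma f^{-1}\sigma\nonumber\\
&-\sum_i\Big\{3(\partial_i\chi)^2
+2(\rho+p+\pi_i)\partial_i\chi\,\partial_i\psi
+\left[\pi_j\pi_l+(\rho+p)\pi_i\right](\partial_i\psi)^2\Big\},
\end{align}
where $\{i,j,l\}=\{1,2,3\}$. In the variables $(\chi,\psi)$ the matrix
$f_{ab}$ is replaced by one with diagonal entries $\cA$ and $f_{QQ}$,
off-diagonal entry $\cB$, and determinant $\Delta$, where
\be\label{ABD}
\cA=f_{RR}-(\rho-p)f_{RQ}+\f14(\rho-p)^2f_{QQ},\qquad
\cB=f_{RQ}-\f12(\rho-p)f_{QQ},\qquad
\Delta=f_{RR}f_{QQ}-f_{RQ}^2 .
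\ee

For a perfect fluid $\pi_i=0$, and the only kinetic term is the positive one,
$3\dot\chi^2$. Whatever the rank of $f_{ab}$, a plane wave of frequency
$\omega$ and wavenumber $k$ in the rest frame of the fluid obeys
\be
\begin{pmatrix}\chi\\ \psi\end{pmatrix}=
\begin{pmatrix}\cA&\cB\\ \cB&f_{QQ}\end{pmatrix}
\begin{pmatrix}3(\omega^2-k^2)&-(\rho+p)k^2\\ -(\rho+p)k^2&0\end{pmatrix}
\begin{pmatrix}\chi\\ \psi\end{pmatrix}.
\ee
The vanishing of the determinant of this system is the dispersion relation
\be\label{disp}
3\cA\,\omega^2=1+\left[3\cA+2(\rho+p)\cB\right]k^2-(\rho+p)^2\Delta\,k^4 .
\ee
If $\cA=0$ no additional mode propagates. Otherwise $k=0$ requires $\cA>0$,
and the right-hand side must be nonnegative for all $k^2\ge0$. Thus {\it for a
perfect fluid with $\rho+p>0$ and $\cA\ne0$, the theory is free of ghosts and
of exponentially growing modes in the DK limit if and only if}
\be\label{newDK}
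\cA>0,\qquad \Delta\le0,\qquad
3\cA+2(\rho+p)\left(\cB+\sqrt{-\Delta}\right)\ge0 .
\ee

Anisotropic stresses are more restrictive. If some $\pi_i\ne0$ and
$\Delta\ne0$, then $\chi$ and $\psi$ are independent, and their kinetic terms
in Eq.~(\ref{DK2}) have opposite signs. One mode is a ghost, which for
$\cA\ne0$ becomes infinitely heavy as the $\pi_i$ tend to zero. If $\Delta=0$
and $f_{ab}\ne0$, we write $f_{ab}=\pm e_ae_b$ and $\sigma_a=e_a\varphi$. Then
Eq.~(\ref{sGs}) gives
\be\label{rank1}
4L_\sigma=c_0\dot\varphi^2-\sum_ic_i(\partial_i\varphi)^2\mp\varphi^2,\qquad
c_\alpha=\sum_{\substack{\mu<\nu\\ \mu,\nu\ne\alpha}}\hat s_\mu\hat s_\nu,
\qquad \hat s_\mu=e_2\left(t_\mu-\f T2\right)-e_1 .
\ee
Therefore {\it in the presence of anisotropic stress, the absence of ghosts in
the DK limit requires $f_{RR}f_{QQ}=f_{RQ}^2$. If the remaining mode propagates
($c_0\ne0$), it is stable and of positive energy if and only if $f_{ab}$ is
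positive semidefinite, $c_0>0$ and $c_1,c_2,c_3\ge0$.} A Hessian determinant
plays a similar role in modified Gauss-Bonnet gravity, where it produces a
$k^4$ dispersion on isotropic backgrounds and a ghost on anisotropic ones
\cite{GB}.

For $f(R)$ gravity these conditions reduce to $f_{RR}>0$. In general they
disagree with Eq.~(\ref{old}). Consider dust and $f=R+\beta_1R^2+\beta_2Q^2$,
for which Eq.~(\ref{old}) reads $\beta_1\ge0$. If $\beta_1,\beta_2>0$, then
$\Delta>0$, and short waves grow at a rate proportional to $k^2$. If instead
$\beta_2>0$ and the density is such that $\beta_1=-\beta_2\rho^2/9$, then
Eq.~(\ref{disp}) becomes
\be
\f56\beta_2\rho^2\omega^2=1-\f76X+\f49X^2,\qquad X=\beta_2\rho^2k^2,
\ee
which is positive for all $k$. {\it The condition (\ref{old}) is therefore
neither sufficient nor necessary.}

The DK limit cannot detect an Ostrogradsky mode with a frequency much larger
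than $\epsilon^{-1/2}$, and it does not cover couplings strong enough to
accelerate the Universe. We now drop the assumption of weak coupling. As matter
we take an irrotational fluid with the pressure Lagrangian \cite{Schutz},
\be
L_m=p(\mu,\phi),\qquad \mu=\sqrt{-\nabla_\alpha\phi\nabla^\alpha\phi}>0,\qquad
u_\alpha=-\f{\nabla_\alpha\phi}{\mu},\qquad \rho+p=\mu p_\mu>0 .
\ee
This includes the canonical and k-essence fields of \cite{Ayuso} whenever their
gradient is timelike. With $Y=G_{\alpha\beta}u^\alpha u^\beta$ one has
\be\label{QY}
Q=(\rho+p)Y-\f12(\rho-p)R,
\ee
so the total Lagrangian is a function $F(R,Y,\mu,\phi)=f/2+p$. Its derivatives
will always be taken in these variables. By the chain rule
\be\label{chain}
F_{RR}=\f{\cA}{2},\qquad F_{RR}F_{YY}-F_{RY}^2=\f14(\rho+p)^2\Delta,
\ee
and we also define
\be
D=F_{RR}F_{\mu\mu}-F_{R\mu}^2 .
\ee

An equivalent Lagrangian is $F(r,y,\mu,\phi)+A(R-r)+b(Y-y)$, with independent
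fields $r$, $y$, $A$ and $b$. The equations of $r$ and $y$ give $A=F_R$ and
$b=F_Y$, so that on solutions
\be\label{GF}
\cG\equiv A-\f b2=\f12\left(f_R-\rho f_Q\right),\qquad
\cF\equiv A+\f b2=\f12\left(f_R+pf_Q\right).
\ee
As is done for theories beyond Horndeski \cite{GLPV,Gao}, we use the comoving
slices $\phi=\phi(t)$. They have lapse $N=\dot\phi/\mu$, shift $N^i$, metric
$h_{ij}$, covariant derivative $D_i$, scalar curvature ${\cal R}$ and extrinsic
curvature $K_{ij}$. The Gauss and Ricci identities are
\be
2Y={\cal R}+K^2-K_{ij}K^{ij},\qquad
R={\cal R}+K^2+K_{ij}K^{ij}+2u^\alpha\partial_\alpha K-\f2ND_iD^iN .
\ee
After integrations by parts the Lagrangian density becomes
\be\label{ADM}
N\sqrt h\left[\cG\left(K_{ij}K^{ij}-K^2\right)+\cF{\cal R}
-2Ku^\alpha\partial_\alpha A-2D_iD^iA+F-Ar-by\right].
\ee
No derivative of $N$, $r$, $y$ or $b$ remains. For $\cG\ne0$ the velocities
of $h_{ij}$ and $A$ can be expressed through their momenta,
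\be
P^{ij}=\sqrt h\left(\Pi^{ij}-\Theta h^{ij}\right),\qquad P_A=-6\sqrt h\,\kappa,
\ee
where $\kappa=K/3$, $\Pi^{ij}=\cG(K^{ij}-\kappa h^{ij})$ and
$\Theta=2\cG\kappa+u^\alpha\partial_\alpha A$. The first order form of
Eq.~(\ref{ADM}) is
\begin{align}
{\cal L}&=P^{ij}\dot h_{ij}+P_A\dot A+\dot\phi\sqrt h\,\f{\cE}{\mu}
+2\sqrt hN^i\left(D_j\Pi^j_{\ i}-\partial_i\Theta+3\kappa\,\partial_iA\right),
\label{first}\\
\cE&=6\kappa\Theta-6\cG\kappa^2-\f{\Pi_{ij}\Pi^{ij}}{\cG}+\cF{\cal R}
-2D_iD^iA+F-Ar-by .\label{E}
\end{align}
The equations of $\mu$, $r$, $y$ and $b$ are algebraic,
\be\label{aux}
\cE=\mu F_\mu,\qquad A=F_R,\qquad b=F_Y,\qquad
y=3\kappa^2-\f{\Pi_{ij}\Pi^{ij}}{2\cG^2}+\f{\cal R}{2}.
\ee
Up to a nonzero factor their Jacobian is
$D+\Pi_{ij}\Pi^{ij}\det F''/(2\cG^3)$, where $F''$ is the Hessian of $F$ in
$(r,y,\mu)$. Where it does not vanish, the four fields can be eliminated point
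by point. The Hamiltonian is then the integral of $-\dot\phi\sqrt h\,F_\mu$,
plus the three constraints multiplying $N^i$. These generate spatial
diffeomorphisms, under which the Hamiltonian is invariant, so they are first
class and give rise to no further constraints. There are seven canonical pairs.
Hence {\it wherever $\cG$ and this Jacobian are nonzero, the full nonlinear
theory has $7-3=4$ degrees of freedom on the comoving slices.}

This is the same number as in $f(R)$ gravity with a minimally coupled
irrotational fluid, so the dependence on $Q$ adds no Ostrogradsky mode. That
the count should be made on the comoving slices, even when the covariant
equations are of higher order, is the lesson of \cite{shadow}. On a Friedmann
background the Jacobian reduces to $D$. We now show that all four modes are
present there, and find when they have positive energy.

Consider a flat Friedmann solution with $N=1$, scale factor $a$ and Hubble
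function $H\ne0$, so that $\kappa=H$, $Y=3H^2$ and $R=12H^2+6\dot H$. With
$j=F_\mu$, the variations of Eq.~(\ref{first}) with respect to $\mu$ and $a$
give the generalized Friedmann equations
\be\label{Fried}
\mu j=6H\dot A+6\cG H^2+F-AR-bY,\qquad
\mu j=6H\dot A-2\dot\Theta,\qquad \Theta=2\cG H+\dot A .
\ee
If $p$ does not depend on $\phi$, the matter equation is $j\propto a^{-3}$. By
Eq.~(\ref{ADM}), the tensor perturbations have the Lagrangian
$\f14a^3(\cG\dot\gamma_{ij}^2-\cF q^2\gamma_{ij}^2)$, where $q=k/a$. Their
speed is given by
\be\label{cT}
c_T^2=\f{\cF}{\cG}=\f{f_R+pf_Q}{f_R-\rho f_Q}.
\ee
The vector perturbations are removed by the momentum constraints.

For the scalar perturbations we set $h_{ij}=a^2e^{2\zeta}\delta_{ij}$,
$\delta N=\nu$, $\delta A=x$ and $\delta\Theta=\Sigma+3Hx$. The momentum
constraints give $\Pi_{ij}\Pi^{ij}=3\Sigma^2/2$. Up to a total derivative,
Eq.~(\ref{first}) equals $a^3e^{3\zeta}\ell$, with
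$\ell=2\dot\Theta-6\kappa\dot A+N\cE$. Since $\ell$ vanishes on the background,
the quadratic Lagrangian is $L_2=a^3(3\zeta\ell_1+\ell_2)$, where $\ell_n$ is
the part of order $n$. At first order ${\cal R}=4q^2\zeta$ and
$D_iD^iA=-q^2x$. Under the spatial integral their second order parts are
$-10q^2\zeta^2$ and $3q^2\zeta x$, respectively. The first order variation $C$
of $\cE$ at fixed $\mu$, and $\ell_1$, are therefore
\be
C=6H\Sigma+6\dot A\,\delta\kappa-6\dot Hx+2q^2(2\cF\zeta+x),\qquad
\ell_1=2\dot\Sigma+6H\Sigma+2q^2(2\cF\zeta+x).
\ee
Collecting the terms, and writing $v=\Sigma-2\cG\,\delta\kappa$, we obtain
\begin{align}\label{L2}
\f{L_2}{a^3}={}&-6\Sigma\dot\zeta-6\,\delta\kappa\,\dot x-\f{3v^2}{2\cG}
+6Hx\,\delta\kappa+2q^2\left(\cF\zeta^2+2x\zeta\right)\nonumber\\
&+\nu C+\delta b\left(6H\delta\kappa+2q^2\zeta-\delta y\right)-x\,\delta r
+\f12F''(\delta r,\delta y,-\mu\nu),
\end{align}
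where $F''$ is regarded as a quadratic form. This expression holds for every
$f$ and every $k\ne0$.

The multiplier $\delta b$ sets $\delta y=6H\delta\kappa+2q^2\zeta$, and the
equation of $\nu$ identifies $C/\mu$ with $\delta j$. For $D\ne0$, the
elimination of $\delta r$ and $\nu$ turns the second line of Eq.~(\ref{L2})
into $W/2$, where
\be
W=F_{YY}\delta y^2
-\f1D\left(F_{\mu\mu}\xi_1^2-2F_{R\mu}\xi_1\xi_2+F_{RR}\xi_2^2\right),\qquad
\xi_1=x-F_{RY}\delta y,\quad \xi_2=\delta j-F_{\mu Y}\delta y .
\ee
Let $W_0(\delta y,\delta j)$ be the restriction of $W$ to $x=0$. By
Eq.~(\ref{chain}), its $\delta j^2$ coefficient and its determinant are
\be\label{W0}
(W_0)_{jj}=-\f{\cA}{2D},\qquad \det W_0=-\f{(\rho+p)^2\Delta}{4D}.
\ee

The sign of the energy is still hidden by the terms that mix the momenta with
$q^2\zeta$. They are removed by the canonical transformation
\be\label{can}
z=x-c\zeta,\qquad \delta\kappa=\tilde\kappa-\f{q^2\zeta}{3H},\qquad
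\Sigma+c\,\delta\kappa=\tilde\Sigma-\f{q^2}{3H}\left[(2\cG+c)\zeta+z\right],
\qquad c=\f{\dot A}{H}-2b .
\ee
Indeed, direct substitution, with $\cF-\cG=b$, gives
\be\label{newvar}
\delta y=6H\tilde\kappa,\qquad
\mu\,\delta j=6H\tilde\Sigma+2b\,\delta y-6\dot Hx,\qquad
v=\tilde\Sigma-(2\cG+c)\tilde\kappa-\f{q^2z}{3H}.
\ee
Up to a total derivative, the terms of $L_2$ with time derivatives become
\be
-6a^3\left(\tilde\Sigma\dot\zeta+\tilde\kappa\dot z
+\dot c\,\zeta\,\delta\kappa\right)
-k^2\zeta^2\f{d}{dt}\f{a(2\cG+c)}{H}-2k^2\zeta z\f{d}{dt}\f aH .
\ee
We write $L_2=-a^3(6\tilde\Sigma\dot\zeta+6\tilde\kappa\dot z+\cH)$. The
coefficient of $q^2\zeta^2$ in $\cH$ is then
\be
\f1a\f{d}{dt}\f{a(2\cG+c)}{H}-2\cF-2c-\f{2\dot c}{H}
=\f{H\dot A-\ddot A+H\dot b-2\cG\dot H+2b\dot H}{H^2}=\f{\cS}{2H^2}.
\ee
In the last step the second of Eqs.~(\ref{Fried}) has eliminated all the time
derivatives of the couplings, leaving
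\be
\cS=\mu F_\mu+4F_Y\dot H,
\ee
which reduces to $\rho+p$ in general relativity. The exact Hamiltonian of the
scalar perturbations is thus $a^3\cH$, with
\be\label{Ham}
\cH=\left[\f{3v^2}{2\cG}-\f W2+\f{\cS}{2H^2}q^2\zeta^2\right]
-\f{2\dot H}{H^2}q^2\zeta z+\f{\delta y}{H}\left(\dot c\,\zeta-Hx\right).
\ee

On a compact time interval, regard $\cH$ as a quadratic form in
$Z=(\tilde\Sigma,\tilde\kappa,k\zeta,k^2z)$. Its coefficients are smooth in $t$
and polynomial in $1/k$. As $k\to\infty$ the variable $x$ and the terms outside
the bracket drop out, and by Eq.~(\ref{newvar}) the quantities
$(v,\delta y,\delta j,q\zeta)$ become independent linear functions of $Z$. The
limiting form is therefore positive definite exactly when $\cG>0$, $\cS>0$ and
$W_0$ is negative definite. In that case $\cH$ is comparable to $|Z|^2$ for all
large $k$. Along a solution the Hamiltonian changes only through its explicit
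time dependence, at a rate $O(|Z|^2)$. Gronwall's inequality then bounds the
growth of $|Z|$ uniformly in $k$, so there is neither a ghost nor a gradient
instability.

For the converse, put $M=-W_0(1,2b/\mu)$. The characteristic equation of the
Hamiltonian system (\ref{Ham}) is
\be
3\cG\,\omega^4-\left[Mq^4+O(q^2)\right]\omega^2
+\f{\cS\det W_0}{\mu^2}\,q^6+O(q^4)=0 .
\ee
Assume $\cS\Delta\ne0$. For $M\ne0$ the roots are
\be\label{roots}
\omega_+^2\simeq\f{M}{3\cG}\,q^4,\qquad
\omega_-^2\simeq\f{\cS\det W_0}{\mu^2M}\,q^2,
\ee
while for $M=0$ one has $\omega^4\propto q^6$, and some roots are not real. All
the roots diverge with $k$, so short waves are fast compared with the
background. If all of them oscillate with positive energy, the normal mode
decomposition expresses $\cH$ as a sum of positive squares. The limiting form
is nondegenerate, so it must then be positive definite. Together with
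Eq.~(\ref{W0}) and the tensor Lagrangian, this proves the following. {\it Let
$H$, $\cG$, $\cF$, $\Delta$, $D$ and $\cS$ be nonzero on a flat Friedmann
solution. For any strength of the coupling, the solution is free of ghosts and
gradient instabilities at short wavelengths if and only if}
\be\label{five}
f_R-\rho f_Q>0,\qquad f_R+pf_Q>0,\qquad \cA\Delta<0,\qquad \cA D>0,\qquad
\mu F_\mu+2(\rho+p)f_Q\dot H>0 .
\ee
At weak coupling $\cG\to1/2$ and $M\simeq-(\rho+p)^2\Delta/(2\cA)$. The root
$\omega_+^2$ then reproduces the $k^4$ term of Eq.~(\ref{disp}), which was
derived independently. For $\cA>0$, stability requires the Hessian of $f$ in
$(R,Q)$ to be indefinite.

We can now ask whether the coupling accelerates the Universe in a stable way.
From here on the matter is ordinary, with $p=w\rho\propto\mu^{1+1/w}$ and
$0<w<1/3$. Consider first $f=f_1(T)R+f_2(T)Q$, for which $F-AR-bY=p$. On a de
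Sitter solution with constant density, Eqs.~(\ref{Fried}) give $j=0$ and
$6\cG H^2=-p<0$. {\it For a coupling proportional to the curvature, the
graviton on such a solution is always a ghost.}

The model $f=R(1+\alpha Q)$, whose exponential solution was found for dust in
\cite{essay}, also fails for this fluid. It has $F=R/2+p\,\Gamma(R,Y)$, with
\be
\Gamma=1+\f{\alpha R}{2w}\left[(1+w)Y-\f12(1-w)R\right].
\ee
Let $H>0$ be constant. If $\Gamma\ne0$, then $j=p_\mu\Gamma\propto a^{-3}$
forces $p$ and $\dot p$ to decay, and the first of Eqs.~(\ref{Fried}) gives
$H=0$. Thus $\Gamma=0$, and $D=-p_\mu^2\Gamma_R^2<0$, because
$\Gamma_R=\alpha Y(5w-3)/(2w)\ne0$. Since $\Delta=-\alpha^2<0$ as well, the
third and fourth of the conditions (\ref{five}) cannot both hold on such a de
Sitter solution, or on any cosmology near it.

A stable accelerating model does exist, however. We take
\be\label{model}
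f=R-2\mu\,U(Y),\qquad U(Y)=\lambda\,\f{Y(Y+Y_0)}{Y^2+Y_0^2},
\ee
where $\lambda$ and $Y_0$ are positive constants. This is a function of $R$,
$T$ and $Q$, since $T=(3w-1)\rho$ determines $\mu$, and Eq.~(\ref{QY}) then
determines $Y$. The coupling vanishes in the absence of matter, and it also
vanishes when $R_{\mu\nu}=0$, so the action contains no cosmological term,
either constant or dependent on $T$. The idea of a term that vanishes in flat
space and saturates at high curvature comes from \cite{HS}. The saturated term
$-\lambda\mu$ is of the cuscuton type \cite{cus}, and the attractor mechanism
below is that of the ghost condensate \cite{GC}.

Let $\rho_\lambda$ be the density at which $p_\mu=\lambda$, and assume
$6Y_0\le\rho_\lambda$. With $\xi=Y/Y_0$ we define
\be
B(Y)=-2YU'=2\lambda\,\f{\xi^3-2\xi^2-\xi}{(1+\xi^2)^2},\qquad
\f{dB}{d\xi}=-2\lambda\,\f{\xi^4-4\xi^3-6\xi^2+4\xi+1}{(1+\xi^2)^3}.
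\ee
For $Y\ge6Y_0$ we have $U>\lambda$, $B>0$ and $B'<0$, and hence $U'<0<U''$.
In this model $A=1/2$ and $b=-\mu U'$, and the cosmological equations are
algebraic,
\be\label{bg}
Y=3H^2=\rho(\mu)+\mu B(Y),\qquad j=p_\mu-U(Y)=\f{j_0}{a^3}.
\ee
The first one defines $\mu$ as an increasing function of $Y$, because
$(1-\mu B')dY=(\rho_\mu+B)d\mu$. Therefore $dj/dY>0$, and $j\to\infty$ as
$Y\to\infty$. At $Y=6Y_0$ one has $\rho<\rho_\lambda$, so that
$p_\mu<\lambda<U$ and $j<0$. Thus $j$ has a single zero $Y_*>6Y_0$ in this
range. For every $j_0>0$, $Y$ decreases monotonically from infinity to $Y_*$ as
the Universe expands. At early times $3H^2\simeq\rho\propto a^{-3(1+w)}$, as in
general relativity, and at late times the solution tends to de Sitter space
with $3H^2=Y_*$.

The relation $1/(2b)=1+\rho/(\mu B)$ shows that $b$ increases with time. Along
the solution $p_\mu>\lambda$, so $Y>\rho>\rho_\lambda$ and
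$\mu\lambda<(1+w)Y$. Since $-U'<\lambda Y_0/Y^2$, we find
\be\label{bbound}
0<b<(1+w)\f{Y_0}{\rho_\lambda}<\f29,\qquad
0<c_T^2-1=\f{2b}{1-b}<\f{4Y_0}{\rho_\lambda}.
\ee
In particular $\cG$ and $\cF$ are positive, and $\cF/H$ increases with time.

The model has $D=0$, so for its scalar perturbations we return to
Eq.~(\ref{L2}). There $\delta r$ is now a multiplier that sets $x=0$, and a
single scalar mode remains. We use $C=6H\Sigma+4\cF q^2\zeta$ and $\delta y$ in
place of $\Sigma$ and $\delta\kappa$, eliminate $\nu$, and integrate the term
in $\zeta\dot\zeta$ by parts. The result is $L_2=-a^3(C\dot\zeta/H+\cH)$, with
\be\label{Hmodel}
\cH=\f{\left(C-2\cG\,\delta y-4bq^2\zeta\right)^2}{24\cG H^2}
+\f{\mu U''}{2}\,\delta y^2+\f{(C-b\,\delta y)^2}{2\mu^2p_{\mu\mu}}
+2q^2\zeta^2\f{d}{dt}\f{\cF}{H}.
\ee
Every term is nonnegative, and the first three form a positive definite form in
$(C,\delta y,q^2\zeta)$. The auxiliary variable $\delta y$ is eliminated by
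minimization, which preserves this property. The Hamiltonian is therefore
positive for all $k\ne0$ and at all times, and the same Gronwall argument
excludes gradient instabilities.

At late times the background is a smooth function of $j=j_0/a^3$, so that
$d(\cF/H)/dt=O(a^{-3})$. In terms of the canonical momentum $P=-a^3C/H$, and at
fixed $k$,
\be
a^3\cH=O(a^{-3})P^2+O(a^{-2})P\zeta+O(a^{-1})\zeta^2 .
\ee
All the coefficients are integrable in time. Hence $\zeta$ and $P$ tend to
constants, while $\delta j$ and $\delta y$ decay. {\it The model (\ref{model})
evolves from matter domination to a linearly stable de Sitter attractor, and
its perturbations have positive energy at every time and wavelength.}

As $Y_0\to0$, Eqs.~(\ref{bg}) give
$3H^2=\rho_\lambda[1+j_0/(\lambda a^3)]^{1+w}$, which is the $\Lambda$CDM
expansion law for small $w$. If light is minimally coupled, Eq.~(\ref{bbound})
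shows that the GW170817 bound is met for $Y_0<3\times10^{-16}\rho_\lambda$.
This small ratio is a tuning that the model does not explain.

The same solution shows that the conditions (\ref{five}) can be satisfied
throughout a cosmic history. Let $\bar R(\mu)$ be the Ricci scalar along it,
and add to $F$ the term $\beta[R-\bar R(\mu)]^2/2$ with $\beta>0$, which is a
function of $R$ and $T$. The term and its first derivatives vanish on the
solution, so the background is unchanged. Now $\cA=2\beta>0$,
$D=\beta p_{\mu\mu}>0$ and $(\rho+p)^2\Delta=-4\beta\mu U''<0$. Finally,
Eqs.~(\ref{Fried}) and (\ref{bbound}) give
$\cS=2H\dot b-2(1-3b)\dot H>0$.

In conclusion, the local stability of $f(R,T,R_{\mu\nu}T^{\mu\nu})$ gravity at
weak coupling is decided by Eqs.~(\ref{newDK}) and (\ref{rank1}), which replace
the criterion (\ref{old}). For an irrotational fluid the generic theory has
four degrees of freedom, and Eq.~(\ref{five}) decides the short-wave stability
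of its generic flat cosmologies at any coupling. The results at finite coupling
concern a single fluid in potential flow, and the stability statements are
linear. They do not answer the objections of \cite{Ayuso,LMS} to a universal
coupling that includes gauge fields, and Eq.~(\ref{DK2}) shows that anisotropic
stress can bring in a heavy ghost. The $k^4$ dispersion also singles out the
comoving slices, since it allows arbitrarily fast signals. Within this setting,
a nonlinear coupling between the Ricci tensor and matter can accelerate the
Universe, and it can do so stably.

\end{document}
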